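\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}

\title{A short proof of the extension theorem for generic measure-preserving actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{nota*}{Notation}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{abstract}
We give a short proof of Melleray's theorem: if $\Delta$ is a finitely generated subgroup of a countable abelian group $\Gamma$, then restriction from measure-preserving actions of $\Gamma$ to those of $\Delta$ is category-preserving, and a generic action of $\Delta$ extends to a free action of $\Gamma$. The proof rests on two explicit skew products. It uses neither King's theorem on roots, which is a special case, nor any result on centralizers, nor Rokhlin's lemma.
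\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the automorphism group of a standard atomless probability space $(X,\mu)$. The measure-preserving actions of a countable group $\Gamma$ on $(X,\mu)$ form a Polish space $\Hom(\Gamma,G)$, and each subgroup $\Delta\le\Gamma$ gives a continuous restriction map $\Res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$. A given action of $\Delta$ may have no extension to $\Gamma$, so one asks whether a generic one does.

King \cite{King} proved that a generic element of $G$ has roots of all orders, which settles the case of $n\Z\le\Z$; see also \cite{RS}. Ageev \cite{Ag00,Ag03} treated the case where $\Delta=\Z$ and $\Gamma$ is abelian, and Melleray \cite{Mel} the case where $\Delta$ is any finitely generated subgroup of a countable abelian group. A finitely generated abelian group is finite or has an element of infinite order, so Melleray's theorem is contained in the following statement (Theorem~\ref{t:main} and Corollary~\ref{c:free} below).

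\begin{theorem*}
Let $\Delta\le\Gamma$ be countable abelian groups, with $\Delta$ either finite or containing an element of infinite order. Then $\Res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$ is category-preserving, and a generic measure-preserving action of $\Delta$ extends to a free measure-preserving action of $\Gamma$.
\end{theorem*}

The statement is known, and our contribution is the proof. The proof in \cite{Mel} starts from King's theorem and two theorems on the centralizer of a generic transformation \cite{CS,Ag00}, and combines them by means of results of Melleray and Tsankov \cite{MT}, including a generalized Kuratowski--Ulam theorem. The closest earlier work is Ageev's paper \cite{Ag12}, which solves the extension problem for all pairs of countable abelian groups and reproves Melleray's theorem along the way. Ageev shows that $\pi$ is a point of local density for $\Res$ whenever $\overline{\pi(\Delta)}=\overline{\pi(\Gamma)}$ \cite[Theorem~4.1]{Ag12}. To do so he approximates actions of $\Delta$ by finite ones, using the multidimensional Rokhlin lemma, and extends these by towers while keeping track of the errors in all the relations of a finitely generated group. He also constructs special actions that satisfy his criterion.

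We too use towers to find points of local density, but we adjoin only one generator at a time. The point is that, when $\Delta$ has an element of infinite order, the new generator can then be made to act \emph{exactly trivially}: after a small perturbation of a given action of $\langle\Delta,t\rangle$, some element $u$ of the coset $t\Delta$ acts as the identity (Lemma~\ref{l:kill}). If $u^n\in\Delta$, what remains is to take an $n$-th root of a transformation close to the identity, and the usual tower of height $n$ does this (Lemma~\ref{l:root}). No special actions, finite approximations or accumulating errors are involved.

Lemma~\ref{l:root}, which we prove from scratch, is a special case of Ageev's criterion. Taking roots by towers is classical, and Rosendal \cite{Ros} used it for generic measure-preserving homeomorphisms of the Cantor space. Lemma~\ref{l:kill} is a relative of periodic approximation; as far as I know, its use for this problem is new.\footnote{I have not seen the text of the recent preprint \cite{CM}, which appears to concern powers and roots of generic elements, and I claim no priority for the special case of King's theorem.} The treatment of finite $\Delta$, and the passage from finitely many new generators to infinitely many, are adapted from \cite{Mel}.

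Section~\ref{s:back} fixes terminology and proves two standard approximation lemmas. Section~\ref{s:proof} contains the two constructions and the proof of the theorem, followed by a comment on the scope of the method.

\section{Background and terminology}\label{s:back}

\subsection{The space of actions}
Our references are \cite{Ke95,Ke10}. Null sets are ignored, and groups other than $\Z$ and $\R$ are written multiplicatively. The group $G=\Aut(X,\mu)$ carries its weak topology, a Polish group topology in which the open sets
\[
\{h\in G\colon \mu(hA\sd gA)<\eps\text{ for all }A\in\mcA\}
\]
form a neighborhood basis at $g$, as $\mcA$ ranges over finite families of measurable sets and $\eps>0$. For a countable group $\Gamma$, the space $\Hom(\Gamma,G)$ has the topology of pointwise convergence. The group $G$ acts continuously on it by conjugation, written $g\cdot\pi$. A property is \emph{generic} if it holds on a comeager set. An action $\pi$ is \emph{free} if, for every $\gamma\neq1$, the fixed points of $\pi(\gamma)$ form a null set.

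Besides the Baire category theorem, we use the following standard facts.
\begin{itemize}
\item[(a)] Standard atomless measure spaces of the same finite mass are isomorphic \cite[17.41]{Ke95}. Hence any two free actions of a finite group on $(X,\mu)$ are conjugate: extend equivariantly an isomorphism between fundamental domains.
\item[(b)] For every countable group $\Gamma$, the free actions form a dense $G_\delta$ subset of $\Hom(\Gamma,G)$ (\cite{GK}; see also \cite[\S10]{Ke10}).
\item[(c)] Analytic subsets of Polish spaces have the Baire property \cite[21.6]{Ke95}.
\end{itemize}

We will build actions on larger spaces and bring them back to $X$ with the next lemma, a familiar device from the study of weak containment \cite[\S10]{Ke10}.

\begin{lemma}\label{l:copy}
Let $\rho$ be a measure-preserving action of a countable group $\Gamma$ on a standard atomless probability space $(Y,\nu)$, and let $\Phi\colon Y\to X$ be a measurable map with $\Phi_*\nu=\mu$. There are actions $\rho_k\in\Hom(\Gamma,G)$, each isomorphic to $\rho$, such that for all $\gamma\in\Gamma$, $g\in G$ and measurable $A\subseteq X$,
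\begin{equation}\label{e:copy}
\begin{split}
\lim_{k\to\infty}\mu(\rho_k(\gamma)A\sd gA)&=\nu\big(\rho(\gamma)\Phi^{-1}(A)\sd\Phi^{-1}(gA)\big)\\
&\le\nu\big(\{y\colon\Phi(\rho(\gamma)y)\neq g\Phi(y)\}\big).
\end{split}
\end{equation}
In particular, $\rho_k(\gamma)\to g$ whenever $\Phi\circ\rho(\gamma)=g\circ\Phi$.
\end{lemma}

\begin{proof}
Identify $X$ with $[0,1)$. By (a), there is an isomorphism $\Theta_k\colon Y\to X$ mapping $\Phi^{-1}(I)$ onto $I$ for every dyadic interval $I$ of length $2^{-k}$. If $B$ is a finite union of dyadic intervals, then $\Theta_k^{-1}(B)=\Phi^{-1}(B)$ for large $k$. By approximation, $\nu(\Theta_k^{-1}(B)\sd\Phi^{-1}(B))\to0$ for every measurable $B$. Put $\rho_k(\gamma)=\Theta_k\rho(\gamma)\Theta_k^{-1}$. Then
\[
\mu(\rho_k(\gamma)A\sd gA)=\nu\big(\rho(\gamma)\Theta_k^{-1}(A)\sd\Theta_k^{-1}(gA)\big),
\]
which gives the limit. For the inequality, note that $\rho(\gamma)y$ belongs to the set $\rho(\gamma)\Phi^{-1}(A)\sd\Phi^{-1}(gA)$ if and only if exactly one of $g\Phi(y)$ and $\Phi(\rho(\gamma)y)$ lies in $gA$.
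\end{proof}

\begin{lemma}\label{l:dense}
For countable groups $\Delta\le\Gamma$, the map $\Res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$ has dense image.
\end{lemma}

\begin{proof}
We use co-induction. Realize $\sigma\in\Hom(\Delta,G)$ as a Borel action on $X$, and let
\[
Y=\{f\colon\Gamma\to X\mid f(\delta\gamma)=\sigma(\delta)f(\gamma)\text{ for all }\delta\in\Delta,\ \gamma\in\Gamma\}.
\]
Restriction to a set $T\ni1$ of representatives for the cosets $\Delta\gamma$ identifies $Y$ with $X^T$, to which we give the product measure. The action $(\rho(\gamma)f)(\gamma')=f(\gamma'\gamma)$ preserves this measure, since each $\rho(\gamma)$ permutes the coordinates and applies elements of $\sigma(\Delta)$ to them. The map $\Phi(f)=f(1)$ satisfies $\Phi\circ\rho(\delta)=\sigma(\delta)\circ\Phi$ for $\delta\in\Delta$, so Lemma~\ref{l:copy} gives $\Res(\rho_k)\to\sigma$.
\end{proof}

\subsection{Category-preserving maps}

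\begin{defn}[\cite{MT}]
A continuous map $f\colon Y\to Z$ between Polish spaces is \emph{category-preserving} if preimages of meager sets are meager. Equivalently, $f(U)$ is somewhere dense for every nonempty open $U\subseteq Y$.
\end{defn}

To see the equivalence, observe that if $f(U)$ is nowhere dense, then its preimage contains $U$ and so is not meager. Conversely, under the second condition the preimage of a closed nowhere dense set is closed and has empty interior. The first condition shows that a composition of category-preserving maps is category-preserving; the second is the one we will verify.

\section{Proof of the main result}\label{s:proof}

\begin{nota*}
From now on, $\Gamma$ is a countable abelian group and $\Delta$ is a subgroup of $\Gamma$. Unless specified otherwise, $\Res$ is the restriction map from $\Hom(\Gamma,G)$ to $\Hom(\Delta,G)$.
\end{nota*}

The first construction makes an element act trivially, at a small cost.

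\begin{lemma}\label{l:kill}
Let $t,\delta\in\Gamma$, with $\delta$ of infinite order. Every nonempty open set $U\subseteq\Hom(\Gamma,G)$ contains an action in which $t\delta^m$ acts as the identity for some integer $m$.
\end{lemma}

\begin{proof}
Pick $\pi\in U$. There are a finite set $S\subseteq\Gamma$, a finite family $\mcA$ of measurable sets and $\eps>0$ such that $U$ contains every action $\pi'$ with
\begin{equation}\label{e:nbhd}
\mu(\pi'(\gamma)A\sd\pi(\gamma)A)<\eps\quad\text{for all }\gamma\in S,\ A\in\mcA.
\end{equation}
As $\R$ is divisible, there is a homomorphism $\ell\colon\Gamma\to\R$ with $\ell(\delta)=1$. Put $u=t\delta^m$ and $\lambda=\ell/(\ell(t)+m)$, where $m>-\ell(t)$ is so large that $|\lambda(\gamma)|<\eps$ for all $\gamma\in S$. Note that $\lambda(u)=1$.

Let $\Gamma$ act on $X\times\R$ by $\gamma(x,s)=(\pi(\gamma)x,s+\lambda(\gamma))$. The set $Y=X\times[0,1)$ meets each $\langle u\rangle$-orbit exactly once. Since $\Gamma$ is abelian, it acts on the set of these orbits, hence on $Y$, and $u$ acts trivially there. Explicitly, this action is
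\[
\rho(\gamma)(x,s)=\big(\pi(\gamma u^{-j})x,\ s+\lambda(\gamma)-j\big),\qquad\text{where }j=\lfloor s+\lambda(\gamma)\rfloor.
\]
Each $\rho(\gamma)$ is a skew product over a rotation of $[0,1)$ with fiber maps in $G$, so it preserves the product of $\mu$ and Lebesgue measure.

Let $\Phi(x,s)=x$. We have $\Phi(\rho(\gamma)(x,s))=\pi(\gamma)x$ whenever $j=0$, which is the case outside a set of measure at most $|\lambda(\gamma)|$. By \eqref{e:copy} with $g=\pi(\gamma)$, the actions $\rho_k$ of Lemma~\ref{l:copy} satisfy \eqref{e:nbhd} for large $k$. They also satisfy $\rho_k(u)=1$, being isomorphic to $\rho$.
\end{proof}

The second construction shows that such an action is a point of local density.

\begin{lemma}\label{l:root}
Assume that $\Gamma=\langle\Delta,u\rangle$, and let $U\subseteq\Hom(\Gamma,G)$ be an open set containing an action $\pi$ with $\pi(u)=1$. Then $\overline{\Res(U)}$ is a neighborhood of $\Res(\pi)$.
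\end{lemma}

\begin{proof}
Since $\Delta$ and $u$ generate $\Gamma$ and $G$ is a topological group, the map $\rho\mapsto(\Res(\rho),\rho(u))$ is a homeomorphism from $\Hom(\Gamma,G)$ onto its image in $\Hom(\Delta,G)\times G$. So there are an open neighborhood $V$ of $\Res(\pi)$ and a basic neighborhood
\[
W=\{g\in G\colon\mu(gA\sd A)<\eps\text{ for all }A\in\mcA\}
\]
of the identity such that $U$ contains every $\rho$ with $\Res(\rho)\in V$ and $\rho(u)\in W$.

If no positive power of $u$ lies in $\Delta$, then $\Gamma=\Delta\times\langle u\rangle$. Every $\sigma\in V$ then extends to an element of $U$ by letting $u$ act trivially, so $V\subseteq\Res(U)$.

Otherwise, let $n\ge1$ be least with $u^n\in\Delta$. The set
\[
V'=\{\sigma\in V\colon\sigma(u^n)\in W\}
\]
is open and contains $\Res(\pi)$. We show that every $\sigma\in V'$ lies in $\overline{\Res(U)}$. Give $Y=X\times\{0,\dots,n-1\}$ the product of $\mu$ and the uniform probability measure, and set
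\[
\rho(\delta)=\sigma(\delta)\times\id\quad(\delta\in\Delta),\qquad
\rho(u)(x,i)=\begin{cases}(x,i+1)&\text{if }i<n-1,\\ (\sigma(u^n)x,0)&\text{if }i=n-1.\end{cases}
\]
These measure-preserving maps commute, and $\rho(u)^n=\sigma(u^n)\times\id$. They therefore define an action of $\Gamma$, because the kernel of the surjection $\Delta\times\Z\to\Gamma$, $(\delta,j)\mapsto\delta u^j$, is generated by $(u^{-n},n)$.

Apply Lemma~\ref{l:copy} with $\Phi(x,i)=x$. It gives $\Res(\rho_k)\to\sigma$ and, taking $g=1$ in \eqref{e:copy},
\[
\lim_{k\to\infty}\mu(\rho_k(u)A\sd A)=\tfrac1n\,\mu(\sigma(u^n)A\sd A)<\eps\quad\text{for all }A\in\mcA.
\]
For large $k$ we thus have $\Res(\rho_k)\in V$ and $\rho_k(u)\in W$, so $\rho_k\in U$. Hence $\sigma\in\overline{\Res(U)}$.
\end{proof}

We can now prove the theorem.

\begin{theorem}\label{t:main}
Let $\Delta\le\Gamma$ be countable abelian groups. If $\Delta$ is finite or contains an element of infinite order, in particular if $\Delta$ is finitely generated, then $\Res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$ is category-preserving.
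\end{theorem}

\begin{proof}
Let $U\subseteq\Hom(\Gamma,G)$ be nonempty and open. We must show that $\Res(U)$ is somewhere dense.

Suppose first that $\Delta$ contains an element $\delta$ of infinite order. If $\Gamma=\langle\Delta,t\rangle$, Lemma~\ref{l:kill} provides $\pi\in U$ and $u=t\delta^m$ with $\pi(u)=1$. As $\Gamma=\langle\Delta,u\rangle$, Lemma~\ref{l:root} shows that $\Res(U)$ is somewhere dense. By composition, the theorem holds whenever $\Gamma$ is generated by $\Delta$ and finitely many other elements.

For general $\Gamma$, we may shrink $U$ so that $U=\{\pi\colon\pi|_{\Gamma'}\in U'\}$, where $\Gamma'$ is generated by $\Delta$ and finitely many other elements, and $U'\subseteq\Hom(\Gamma',G)$ is nonempty and open. By Lemma~\ref{l:dense}, the restrictions to $\Gamma'$ of elements of $U$ are dense in $U'$. Hence $\Res(U)$ is dense in $\{\pi'|_\Delta\colon\pi'\in U'\}$, which is somewhere dense by the previous paragraph.

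Suppose now that $\Delta$ is finite. By (b), $U$ contains a free action $\pi$. Let $D$ be a countable dense subset of $G$. For each $g\in G$, the open set $\{h\colon h^{-1}g\cdot\pi\in U\}$ contains $g$ and so meets $D$; thus $G\cdot\pi\subseteq\bigcup_{h\in D}h\cdot U$. Restricting to $\Delta$, we get
\[
G\cdot\Res(\pi)\subseteq\bigcup_{h\in D}h\cdot\Res(U).
\]
By (a) and (b), the left-hand side is the comeager set of all free actions of $\Delta$. So $\Res(U)$ cannot be nowhere dense.
\end{proof}

\begin{cor}\label{c:free}
Under the hypotheses of Theorem~\ref{t:main}, a generic measure-preserving action of $\Delta$ extends to a free measure-preserving action of $\Gamma$.
\end{cor}

\begin{proof}
Let $F$ be the dense $G_\delta$ set of free actions of $\Gamma$. The set $\Res(F)$ is analytic, so it has the Baire property by (c). If it were not comeager, $V\cap\Res(F)$ would be meager for some nonempty open set $V$. By Theorem~\ref{t:main}, the set $F\cap\Res^{-1}(V)$, which is contained in $\Res^{-1}(V\cap\Res(F))$, would then be meager. This is impossible, since $F$ is comeager and the open set $\Res^{-1}(V)$ is nonempty by Lemma~\ref{l:dense}.
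\end{proof}

We end with a comment on the hypothesis. Taking $\Gamma=\Z$ and $\Delta=n\Z$ gives King's theorem that $g\mapsto g^n$ is category-preserving on $G$. The pairs of countable abelian groups not covered here are those in which $\Delta$ is an infinite torsion group, so they lie outside Melleray's theorem. For these, Ageev \cite[Theorem~1.2]{Ag12} proved that the conclusion of Corollary~\ref{c:free} holds if the orders of the elements of $\Delta$ are unbounded, and that otherwise it holds exactly when $\Gamma$ is isomorphic to a subgroup of $\Delta$.

Our argument does not reach this case, because the analogue of Lemma~\ref{l:kill} can fail. Let $\Delta$ be the Pr\"ufer $p$-group and $\Gamma=\Delta\times\langle t\rangle$, with $t$ of order $p$. If an element of $t\Delta$ acts trivially, then so does one of the finitely many elements of order $p$ of $\Gamma$. The latter condition defines a closed subset of $\Hom(\Gamma,G)$ that contains no free action, so the actions in which an element of $t\Delta$ acts trivially are not dense.

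\end{document}
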